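\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation and remark}[theorem]{Notation and Remark}
\newtheorem{example}[theorem]{Example}

\title[Koszul complexes of curves on a surface scroll]{On Koszul complexes of curves on a rational normal surface scroll}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Park decomposed the Betti table of a non-ACM curve on a smooth
scroll $S(a_1,a_2)$ with $a_2\geq 2a_1-1$ into a sum of simpler tables.
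We give a short proof of their theorems, valid in every characteristic.
One explicit substitution splits the relevant Koszul complex, so that
no regularity computation and no case analysis is needed. The same
substitution gives a decomposition on every smooth rational normal
surface scroll.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $X\subset\P^r$ be a nondegenerate curve over an
algebraically closed field $\Bbbk$, and let $I(X)$ be its ideal in the
homogeneous coordinate ring $R$ of $\P^r$. The numbers
\begin{equation*}
\beta_{i,j}(X):=\dim_{\Bbbk}\Tor^R_i(I(X),\Bbbk)_{i+j}
\end{equation*}
form the Betti table $\beta(X)$. We are concerned with this table when
$X$ is a divisor on a smooth rational normal surface scroll
$S=S(a_1,a_2)$, where $1\leq a_1\leq a_2$ and $r=a_1+a_2+1$. Write
$X\equiv aH+bF$, with $H$ a hyperplane section and $F$ a ruling.

U. Nagel \cite{N} determined $\beta(X)$ for arithmetically
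Cohen-Macaulay (ACM) divisors, and the case of the quadric $S(1,1)$ is
due to S. Giuffrida and R. Maggioni \cite{GM}. A. Kustin, C. Polini and
B. Ulrich \cite{KPU} filtered divisorial ideals of scrolls by
Cohen-Macaulay modules and obtained resolutions which need not be
minimal. E. Park \cite{P} showed that $\beta(X)$ depends only on the
class of $X$, and computed it for $a\geq1$ and $b\leq 1$. This leaves
the range
\begin{equation}\label{eq:range}
a=0 \mbox{ and } b>a_2, \qquad\mbox{or}\qquad a\geq1 \mbox{ and } b\geq2 .
\end{equation}

For this range and $a_2\geq2a_1-1$, W. Lee and E. Park
\cite[Theorems 3.1 and 3.2]{LP} expressed $\beta(X)$ as the sum of
$\beta(S)$, the tables of several line bundles on the minimal section
$C_0\equiv H-a_2F$, and one residual table. Their results are stated in
full as Theorems \ref{thm:1} and \ref{thm:2} below. Their proof, the
only one that we know of, passes from $X$ to $X\cup C_0$ and shows that
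no Betti numbers cancel. For this they move $X$ off $C_0$, take the
regularities of both curves from \cite[Theorem 4.3]{P}, and compare
them according to the size of $b$ and its residue modulo $a_1$. They
then go through a long exact sequence of Tor row by row, once for
unequal and once for equal regularities.

The purpose of this paper is to replace these steps by one formula. The
linear forms on $S$ are spanned by the elements $gx$ and $fy$, where
$g$ and $f$ are monomials in $u,v$ of degrees $a_1$ and $a_2$, and
$y=0$ is the equation of $C_0$. Write $[gx]$ and $[fy]$ for the
corresponding generators of the Koszul complex. If $a_2\geq2a_1-1$,
then each $f$ has a divisor $g_f\in\{u^{a_1},v^{a_1}\}$, and the
substitution
\begin{equation*}
[fy]\longmapsto[fy]-\frac{fy}{g_fx}\,[g_fx]
\end{equation*}
lifts the Koszul complex from $C_0$ to $S$, at the cost of a pole along
$x=0$. The correction terms involve only two exterior generators, so
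the pole has order at most two. If $b>a_1$, then all the sections to be
lifted are divisible by $x^2$, and the pole disappears. Hence the
Koszul complex splits. Apart from basic homological algebra, the whole
proof uses only the description of the sections of line bundles on $S$
and the linearity of the resolution of $I(S)$.

If one allows more than two divisors $g_f$, the argument applies to
every scroll. The result is Theorem \ref{thm:all}, which reduces the
computation of $\beta(X)$ on any given $S$ to finitely many values
of $b$.

Several ingredients are borrowed. The plan of adding $C_0$ repeatedly
and ending with a hyperplane section is that of \cite{LP}.
Lemma \ref{lem:ideal} is a case of \cite[Proposition 3.2]{P}, and we
reprove it. Monomial descriptions and filtrations of the modules that
we use appear in \cite{KPU}. The substitution is modelled on the usual
way of splitting a redundant generator off a Koszul complex
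(cf. \cite[Section 1.6]{BH}). What we add is to perform it after
inverting $x$, and to bound the pole.\\

\noindent{\bf Organization of the paper.} Section 2 contains the
notation and two standard reductions. Section 3 gives the splitting and
deduces the theorems of Lee and Park. Section 4, which is not needed
for them, treats arbitrary $a_1$ and $a_2$.

\section{Preliminaries}
\noindent We first describe in coordinates all the modules that will
occur. The characteristic of $\Bbbk$ is arbitrary.

\begin{notation and remark}\label{not}
(1) Put $V=R_1$. For a finitely generated graded $R$-module $M$, let
$K(M)=M\otimes_{\Bbbk}\bigwedge V$ be its Koszul complex, whose
homology is $\Tor^R(M,\Bbbk)$. We write $[w]$ for $w\in V$ regarded as
an element of $\bigwedge^1V$. The table $\beta(M)$ has entries
$\beta_{i,j}(M)=\dim_{\Bbbk}\Tor_i^R(M,\Bbbk)_{i+j}$, and
$\beta(M)[n]:=\beta(M(-n))$ is its shift by $n$ rows. For a subscheme
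$Y\subset\P^r$, $\beta(Y)$ means $\beta(I(Y))$.
\smallskip

\noindent(2) Let $T=\Bbbk[u,v]$, so that $T_n=0$ for $n<0$. As in
\cite{LP}, $E(r,s,t)$ denotes the module of twisted global sections of
the line bundle of degree $-t$ on a rational normal curve of degree $s$
in $\P^r$. Thus
\begin{equation*}
E(r,s,t)=\bigoplus_{n\in\Z}T_{ns-t},
\end{equation*}
where the linear forms act through a surjection onto $T_s$. Its Betti
table is taken over the coordinate ring of the projective space named
by the first argument. We allow all $t\in\Z$. By definition,
\begin{equation}\label{eq:shift}
\beta(E(r,s,t))[n]=\beta(E(r,s,t+ns)).
\end{equation}

\noindent(3) For a divisor $D$ on $S$, put
$E(D)=\bigoplus_{n\in\Z}H^0(S,\cO_S(nH-D))$. For $c\in\Z$, put
\begin{equation*}
M_c=\bigoplus_{i,j\geq0}T_{ia_1+ja_2-c}\,x^iy^j\subset T[x,y],
\end{equation*}
graded by $i+j$. The sections of $\cO_S(nH-cF)$ vanish for $n<0$, and
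for $n\geq0$ they are those of
$\Sym^n(\cO_{\P^1}(a_1)\oplus\cO_{\P^1}(a_2))\otimes\cO_{\P^1}(-c)$
(cf. \cite[Section 1]{S}). In other words,
\begin{equation*}
V=T_{a_1}x\oplus T_{a_2}y\qquad\mbox{and}\qquad E(aH+cF)\cong M_c(-a),
\end{equation*}
with $V$ acting by multiplication. Since $V$ generates the ring $M_0$,
we have $M_0=R/I(S)$.
\smallskip

\noindent(4) The ideal $I(S)$ is resolved by an Eagon-Northcott
complex, so that $\Tor_i^R(I(S),\Bbbk)$ is concentrated in degree $i+2$
(cf. \cite[Section 1]{S}).
\end{notation and remark}

\begin{lemma}\label{lem:ideal}
If $X\equiv aH+bF$ is an effective divisor satisfying \eqref{eq:range},
then $\beta(X)=\beta(S)+\beta(M_b)[a]$.
\end{lemma}

\begin{proof}
The image of $I(X)$ in $M_0$ consists of the sections vanishing on $X$.
This gives an exact sequence
\begin{equation*}
0\rightarrow I(S)\rightarrow I(X)\rightarrow M_b(-a)\rightarrow0 .
\end{equation*}
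By \eqref{eq:range}, $M_b(-a)$ is zero in degrees $\leq1$. So
$\Tor^R_{i+1}(M_b(-a),\Bbbk)$ lives in degrees $\geq i+3$, and its
connecting map to $\Tor^R_i(I(S),\Bbbk)$ is zero.
\end{proof}

\begin{lemma}\label{lem:section}
If $1-r<c\leq1$, then $\beta(M_c)=\beta(E(r-1,r-1,c))$.
\end{lemma}

\begin{proof}
Let $h=u^{a_1}x-v^{a_2}y\in V$. Evaluation at $(x,y)=(v^{a_2},u^{a_1})$
gives maps
\begin{equation*}
(M_c)_n\rightarrow T_{n(r-1)-c}.
\end{equation*}
Since $u^{a_1}$ and $v^{a_2}$ are coprime, Gauss's lemma shows that the
kernel is $h(M_c)_{n-1}$. These maps are onto. Indeed, the target is
zero for $n<0$. For $n\geq0$, the image contains the monomials whose
$u$-exponent lies in one of the intervals $[ja_1,\,na_1+ja_2-c]$,
$0\leq j\leq n$. These cover the integers from $0$ to $n(r-1)-c$,
because $na_1+ja_2-c\geq(j+1)a_1-1$ for $j<n$.

The case $c=0$, $n=1$ identifies $V/\Bbbk h$ with $T_{r-1}$. Hence
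$M_c/hM_c\cong E(r-1,r-1,c)$ over $R/(h)$. As $h$ is a nonzerodivisor
on $M_c$, reduction modulo $h$ preserves the Betti table.
\end{proof}

\section{Splitting of the Koszul complex and decomposition of $\beta(X)$}
\noindent From now on, $X\equiv aH+bF$ is any effective divisor on $S$
satisfying \eqref{eq:range}. Following \cite{LP}, put
\begin{equation*}
\delta=\left\lceil\frac{b-1}{a_2}\right\rceil,\qquad
\epsilon=b-(\delta-1)a_2,\qquad q_\ell=a_1a+b+(a_1-a_2)(\ell-1).
\end{equation*}
Then $\delta\geq1$ and $2\leq\epsilon\leq a_2+1$.

\begin{theorem}[Theorem 3.1 in \cite{LP}]\label{thm:1}
If $a_2\geq2a_1-1$, then
\begin{equation*}
\beta(X)=\beta(S)+\beta(E(H+\epsilon F))[a+\delta-2]
+\sum_{\ell=1}^{\delta-1}\beta(E(r,a_1,q_\ell)).
\end{equation*}
\end{theorem}

\begin{theorem}[Theorem 3.2 in \cite{LP}]\label{thm:2}
If $a_2\geq2a_1-1$ and $a_1+1\leq\epsilon\leq a_2+1$, then
\begin{equation*}
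\beta(X)=\beta(S)+\beta(E(r-1,r-1,a_1+\epsilon))[a+\delta-1]
+\sum_{\ell=1}^{\delta}\beta(E(r,a_1,q_\ell)).
\end{equation*}
\end{theorem}

Both theorems come from the case $G=\{u^{a_1},v^{a_1}\}$ of the next
proposition.

\begin{proposition}\label{prop:split}
Let $G\subset T_{a_1}$ be a set of monomials such that every monomial
in $T_{a_2}$ is divisible by a member of $G$. If $c>(|G|-1)a_1$, then
\begin{equation}\label{eq:step}
\beta(M_c)=\beta(M_{c-a_2})[1]+\beta(E(r,a_1,c)).
\end{equation}
\end{proposition}

\begin{proof}
Setting $y=0$ gives an exact sequence of graded $R$-modules
\begin{equation*}
0\rightarrow M_{c-a_2}(-1)\xrightarrow{\ y\ }M_c\rightarrow N\rightarrow0,
\qquad N=\bigoplus_{i\geq0}T_{ia_1-c}\,x^i\cong E(r,a_1,c),
\end{equation*}
where $T_{a_2}y$ acts on $N$ by zero. It suffices to find a
degree-preserving chain map $K(N)\rightarrow K(M_c)$ which is a section
of the projection. For then $K(M_c)$ is the direct sum of the complexes
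$K(M_{c-a_2}(-1))$ and $K(N)$.

Let $L=T[x,x^{-1},y]$. On the exterior algebra
$\mathcal K=L\otimes_{\Bbbk}\bigwedge V$, let $\partial$ and
$\partial_0$ be the $L$-linear antiderivations given by
\begin{equation*}
\partial[gx]=\partial_0[gx]=gx,\qquad \partial[fy]=fy,\qquad
\partial_0[fy]=0
\end{equation*}
for $g\in T_{a_1}$ and $f\in T_{a_2}$. Then $K(M_c)$ is a subcomplex of
$(\mathcal K,\partial)$, and $K(N)$ is a subcomplex of
$(\mathcal K,\partial_0)$. For each monomial $f\in T_{a_2}$ choose a
divisor $g_f\in G$, and define an $L$-algebra endomorphism $\varphi$ of
$\mathcal K$ by
\begin{equation}\label{eq:phi}
\varphi[gx]=[gx],\qquad
\varphi[fy]=[fy]-\frac{f}{g_f}\cdot\frac{y}{x}\,[g_fx].
\end{equation}
Since $\partial\varphi[fy]=fy-fy=0$, we have
$\partial\varphi=\varphi\partial_0$ on the generators. By the Leibniz
rule, this holds on all of $\mathcal K$.

Now let $0\neq m\in N_i$, and let $\omega$ be a wedge product of $p$
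monomials of $V$. From $ia_1\geq c>(|G|-1)a_1$ we get $i\geq|G|$.
Expand $\varphi(m\otimes\omega)$ by \eqref{eq:phi}. A term which uses
the second summand of $\varphi[fy]$ exactly $k$ times contains $k$
exterior factors $[gx]$ with $g\in G$. So it vanishes unless
$k\leq|G|\leq i$, and in that case its coefficient lies in
\begin{equation*}
T_{ia_1-c+k(a_2-a_1)}\,x^{i-k}y^k\subset(M_c)_i .
\end{equation*}
Thus $\varphi$ maps $N_i\otimes\bigwedge^pV$ into
$(M_c)_i\otimes\bigwedge^pV$. Setting $y=0$ leaves only the term with
$k=0$, which is $m\otimes\omega$. So $\varphi$ restricts to the
required section.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:1}.} A monomial in $u,v$ of
degree $a_2\geq2a_1-1$ is divisible by $u^{a_1}$ or by $v^{a_1}$. Hence
\eqref{eq:step} holds for all $c>a_1$. Start from Lemma \ref{lem:ideal}
and apply \eqref{eq:step} to $c=b-(\ell-1)a_2$ for $\ell=1,\ldots,n$.
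The $\ell$-th step splits off $\beta(E(r,a_1,c))[a+\ell-1]$, which is
$\beta(E(r,a_1,q_\ell))$ by \eqref{eq:shift}. Therefore
\begin{equation}\label{eq:iterate}
\beta(X)=\beta(S)+\beta(M_{b-na_2})[a+n]
+\sum_{\ell=1}^{n}\beta(E(r,a_1,q_\ell))
\end{equation}
for every $n\geq0$ with $b-(n-1)a_2>a_1$. We may take $n=\delta-1$,
because $\epsilon+a_2>a_1$. The middle term is then
$\beta(M_\epsilon)[a+\delta-1]=\beta(E(H+\epsilon F))[a+\delta-2]$.
\qed\\

\noindent{\bf Proof of Theorem \ref{thm:2}.} Since $\epsilon>a_1$, we
may take $n=\delta$ in \eqref{eq:iterate}. We have
$1-r<\epsilon-a_2\leq1$ and $\epsilon-a_2+(r-1)=a_1+\epsilon$. So
Lemma \ref{lem:section} and \eqref{eq:shift} turn the middle term
$\beta(M_{\epsilon-a_2})[a+\delta]$ into
$\beta(E(r-1,r-1,a_1+\epsilon))[a+\delta-1]$. \qed

\section{Computation of $\beta(X)$ on other scrolls}
\noindent Proposition \ref{prop:split} does not require
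$a_2\geq2a_1-1$. For arbitrary $1\leq a_1\leq a_2$, put
\begin{equation*}
\kappa=a_1\left\lceil\frac{a_1}{a_2-a_1+1}\right\rceil .
\end{equation*}
Then $\kappa\leq a_1^2$, and $\kappa=a_1$ exactly when $a_2\geq2a_1-1$.

\begin{theorem}\label{thm:all}
Let $S=S(a_1,a_2)$ be any smooth rational normal surface scroll. For
every $n\geq0$ with $b-(n-1)a_2>\kappa$,
\begin{equation*}
\beta(X)=\beta(S)+\beta(E(X+nC_0))+\sum_{\ell=1}^{n}\beta(E(r,a_1,q_\ell)).
\end{equation*}
\end{theorem}

\begin{proof}
Put $e=a_2-a_1+1$. The monomial $u^pv^{a_1-p}$ divides $u^jv^{a_2-j}$
exactly when $p\leq j<p+e$. So the monomials with $p=\min\{ke,a_1\}$,
$0\leq k\leq\lceil a_1/e\rceil$, form a set $G$ as in
Proposition \ref{prop:split}, and $(|G|-1)a_1=\kappa$. Thus
\eqref{eq:step} holds for all $c>\kappa$, and \eqref{eq:iterate}
follows as before. Finally, $E(X+nC_0)\cong M_{b-na_2}(-a-n)$.
\end{proof}

\begin{example}
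The only scroll with $a_1\leq2$ which is not settled in \cite{LP} is
$S(2,2)\subset\P^5$, where a general formula is given for odd $b$ only.
Here $\kappa=4$. For $b=2m\geq4$, Theorem \ref{thm:all} with $n=m-2$
gives
\begin{equation*}
\begin{split}
\beta(X)=\beta(S)&+\beta(E(H+4F))[a+m-3]\\
&+(m-2)\,\beta(E(5,2,2))[a+m-1].
\end{split}
\end{equation*}
The module $E(5,2,2)(1)$ is the coordinate ring of a conic, a complete
intersection of three hyperplanes and a quadric. The table of a curve
in the class $H+4F$ was found by computer in \cite[Example 5.8]{LP}.
Taking that computation as input, we obtain the following nonzero rows
of $\beta(X)$ for all $a\geq0$ and $m\geq2$; rows with the same index
are to be added.
\medskip

\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}\hline
$i$ & $0$ & $1$ & $2$ & $3$ & $4$\\\hline
$\beta_{i,a+m+1}$ & $0$ & $m+3$ & $3m+6$ & $3m+3$ & $m$\\\hline
$\beta_{i,a+m}$ & $m+1$ & $3m$ & $3m-3$ & $m-2$ & $0$\\\hline
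$\beta_{i,2}$ & $6$ & $8$ & $3$ & $0$ & $0$\\\hline
\end{tabular}
\end{center}
\end{example}
\smallskip

\begin{remark}
The condition $c>\kappa$ cannot be replaced by $c\geq\kappa$. Indeed,
\cite[Examples 5.5 and 5.8]{LP} show that \eqref{eq:step} fails for
$c=\kappa=2$ on $S(2,3)$ and for $c=\kappa=4$ on $S(2,2)$.
\end{remark}

\end{document}
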